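\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{{\rm Re}\,}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\calA}{{\mathscr A}}
\newcommand{\calL}{{\mathscr L}}
\newcommand{\spa}{\sigma_{\rm a}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title[The spectral formula for Ornstein-Uhlenbeck operators]
{A short proof of the $L^p$-spectral formula for
nonsymmetric Ornstein-Uhlenbeck operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $L$ be an Ornstein-Uhlenbeck operator on a Banach space $E$, with
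Gaussian invariant measure $\mu$, and let $A_\mu$ be the part of the drift
in the reproducing kernel Hilbert space of $\mu$. A theorem of van Neerven
identifies the spectrum of $L$ in $L^p(E,\mu)$, $1<p<\infty$, with the closure
of the set of finite sums of points of $\sigma(A_\mu)$, provided $A_\mu$
generates an eventually norm continuous semigroup of strict contractions.
We give a short proof which works directly with the generators and uses no
spectral mapping theorem, for semigroups or for tensor products.
The proof shows that the closure is redundant and that strict contractivity
at a single time is enough.
\end{abstract}

\keywords{Ornstein-Uhlenbeck operators, $L^p$-spectrum, second quantization,
symmetric tensor powers, approximate eigenvalues, hypercontractivity}
\subjclass[2020]{Primary: 47D07, 47A10; Secondary: 35R15, 47A80, 60H15}

\maketitle

\section{Introduction}

The transition semigroup of a linear stochastic evolution equation with
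additive Gaussian noise in a real Banach space $E$ is generated by an
Ornstein-Uhlenbeck operator
\[
L\phi(x)=\tfrac12\,{\rm Tr}\,(QD^2\phi(x))+\lb Ax,D\phi(x)\rb\qquad(x\in E);
\]
see \cite{GN,LP} for surveys. If the equation has a Gaussian invariant
measure $\mu$, then $L$ has a realization $L_p$ in $L^p(E,\mu)$. In general
$L_2$ is not normal, so the spectral theorem gives no access to its spectrum.

For $E=\R^d$ and nondegenerate $\mu$, Metafune, Pallara and Priola \cite{MPP}
proved that for $1<p<\infty$ the spectrum of $L_p$ consists of the finite sums
of eigenvalues of $A$. Van Neerven \cite[Theorem 5.3]{Ne2} extended this to
arbitrary $E$. Let $S_\mu$ be the restriction of the semigroup generated by
$A$ to the reproducing kernel Hilbert space of $\mu$, and let $A_\mu$ be its
generator. His theorem states that if $S_\mu$ is eventually norm continuous
and $\|S_\mu(t)\|<1$ for all $t>0$, then
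\begin{equation}\label{eq:vN}
\sigma(L_p)=\overline{\Bigl\{\sum_{j=1}^n k_jz_j:\ k_j\in\N,\
z_j\in\sigma(A_\mu),\ n\ge1\Bigr\}}\qquad(1<p<\infty),
\end{equation}
and that the closure can be omitted if $S_\mu$ is compact. Here
$\N=\{0,1,2,\dots\}$. The underlying result on second quantization has recently
reappeared in the study of Gaussian quantum Markov semigroups \cite{Li}, where
its finite-dimensional case is rederived. We know of no second proof of the
general case.

The proof in \cite{Ne2} first computes the spectra of the transition operators.
It starts from the Brown-Pearcy theorem \cite{BP} on tensor products, which is
carried over to symmetric tensors by an induction involving creation and
annihilation operators and a lemma from several complex variables.
Interpolation estimates on the Wiener chaoses and a continuity theorem for the
spectrum then lead to $L^p$. Finally $\sigma(L_p)$ is recovered from the
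spectral mapping theorem, where a lengthy estimate is needed to control the
branches of the logarithm.

In this paper we prove \eqref{eq:vN} without these tools, and without computing
the spectrum of any transition operator. As in \cite{Ne2}, we use the
representation of the transition semigroup as a second quantization, due to
Chojnowska-Michalik and Goldys \cite{CG}. There are three further ingredients.
\begin{enumerate}
\item A sum of points of $\sigma(A_\mu)$ can be rewritten so that all terms
but one lie on the boundary. A single symmetric product of approximate
eigenvectors then puts the sum in $\sigma(L_2)$.
\item An approximate eigenvalue $\lambda$ on the $n$-th chaos gives rise to a
character of a commutative Banach algebra. Evaluating it on the $n$ tensor
factors writes $\lambda$ as a sum of $n$ points of $\sigma(A_\mu)$.
\item By hypercontractivity, one formula expresses the resolvent of $L_p$
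through that of $L_q$.
\end{enumerate}
Apart from elementary semigroup theory and the Wiener-It\^o decomposition, the
argument relies only on the existence of characters and on Nelson's
hypercontractivity theorem. It consists of Lemma \ref{lem:product} and
Theorems \ref{thm:chaos} and \ref{thm:Lp}, and it gives slightly more than
\eqref{eq:vN}: the closure is never needed, and it suffices that
$\|S_\mu(t)\|<1$ for one $t$. The weaker hypothesis also shortens the
treatment of the strong Feller case and the finite-dimensional case.

The individual devices have classical sources. Moving spectral points to the
boundary and multiplying approximate eigenvectors goes back to \cite{BP}; for
symmetric tensors see \cite{Ne2} and \cite[Section 6]{GOY}. The choice of signs
in Lemma \ref{lem:product} is taken from Bang's solution of the plank problem
\cite{Ba}. The study of a generator through characters is due to Hille and
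Phillips \cite[Chapter XVI]{HP}, and resolvent formulas like the one in (3) are
familiar from work on $p$-independence of spectra such as \cite{Ar}. For sums
of unbounded operators on full tensor products we refer to \cite{He,Ic}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Spectral theory}
The facts about semigroups used below can be found in \cite{EN}. Spectra of
operators on real spaces refer to their complexifications. Let $G$ be a closed
operator with resolvent set $\varrho(G)$, and put $R(z,G)=(z-G)^{-1}$. We write
$\lambda\in\spa(G)$ if $(\lambda-G)f_k\to0$ for some sequence of unit vectors
$f_k$ in the domain $D(G)$. We have $\partial\sigma(G)\subseteq\spa(G)$. If $G$
is densely defined on a Hilbert space, then $\sigma(G^*)$ is the complex
conjugate of $\sigma(G)$, and
\begin{equation}\label{eq:dual}
\lambda\in\sigma(G)\quad\Longleftrightarrow\quad
\lambda\in\spa(G)\ \hbox{ or }\ \bar\lambda\in\spa(G^*).
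\end{equation}

Let $G$ generate a strongly continuous semigroup $U$. For $\lambda\in\C$ and
$0\le a<b$, the strong integral $\int_a^b e^{-\lambda t}U(t)\,dt$ maps into
$D(G)$, commutes with $G$ on $D(G)$, and satisfies
\begin{equation}\label{eq:basic}
(\lambda-G)\int_a^b e^{-\lambda t}U(t)\,dt
=e^{-\lambda a}U(a)-e^{-\lambda b}U(b).
\end{equation}
Taking $a=0$ and using the Neumann series, we see that
\begin{equation}\label{eq:neumann}
\|U(b)\|<e^{b\,\Re\lambda}\quad\Longrightarrow\quad\lambda\in\varrho(G).
\end{equation}
The semigroup is \emph{eventually norm continuous} if $t\mapsto U(t)$ is
continuous in the operator norm on some interval $[a,\infty)$. We put
$\Sigma_0(G)=\{0\}$ and
\[
\Sigma_n(G)=\{z_1+\dots+z_n:\ z_j\in\sigma(G)\}\quad(n\ge1),\qquad
\Sigma(G)=\bigcup_{n\ge0}\Sigma_n(G).
\]

We shall also use that every proper ideal of a commutative unital complex
Banach algebra is annihilated by a \emph{character}, that is, a continuous
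multiplicative linear functional $\chi$ with $\chi(I)=1$ \cite[Chapter 11]{Ru}.

\subsection{Gaussian measures and second quantization}
Let $H$ be a complex Hilbert space with inner product $[\cdot,\cdot]$. We denote
by $\Pi$ the orthogonal projection of the Hilbert tensor power $H^{\otimes n}$
onto the subspace $H^{\odot n}$ of symmetric tensors, and write
$h_1\odot\dots\odot h_n=\Pi(h_1\otimes\dots\otimes h_n)$. For $T\in\calL(H)$ the
operator $T^{\otimes n}$ commutes with $\Pi$. Its restriction $T^{\odot n}$ to
$H^{\odot n}$ has norm at most $\|T\|^n$ and adjoint $(T^*)^{\odot n}$. By
convention $T^{\odot0}$ is the identity on $H^{\odot0}=\C$. The symmetric second
quantization of a contraction $T$ is $\G(T)=\bigoplus_{n\ge0}T^{\odot n}$.

Let $\g$ be a centered Gaussian Radon measure on a real Banach space $E$, with
reproducing kernel Hilbert space $H_\g$. The embedding $\iota:H_\g\to E$ is
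compact, $\iota^*$ has dense range, and $\iota\iota^*$ is the covariance
operator of $\g$ \cite{Bo}. The functions
\begin{equation}\label{eq:exp}
e_{x^*}(x)=\exp\bigl(i\lb x,x^*\rb+\tfrac12\|\iota^*x^*\|^2\bigr)
\qquad(x^*\in E^*)
\end{equation}
span a dense subspace of $L^2(E,\g)$. With $H$ the complexification of $H_\g$,
the Wiener-It\^o isometry identifies $L^2(E,\g)$ with
$\bigoplus_{n\ge0}H^{\odot n}$, and $e_{x^*}$ with
$(h^{\otimes n}/\sqrt{n!})_{n\ge0}$, where $h=i\,\iota^*x^*$.

If $T$ is a contraction on $H_\g$, extended to $H$ by linearity, then $\G(T)$
extends to a positive contraction on $L^1(E,\g)$. Nelson's theorem \cite{Nel}
states that for $1<p,q<\infty$,
\begin{equation}\label{eq:nelson}
\|T\|^2\le\min\Bigl\{1,\frac{p-1}{q-1}\Bigr\}\quad\Longrightarrow\quad
\|\G(T)\|_{L^p(E,\g)\to L^q(E,\g)}\le1.
\end{equation}
For these facts see \cite[Chapters 4 and 5]{Ja}.

\section{The spectrum of symmetric tensor powers}\label{sec:tensor}

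In this section $H$ is a complex Hilbert space and $n\ge1$. For $B\in\calL(H)$
let $B_{(j)}\in\calL(H^{\otimes n})$ act as $B$ on the $j$-th factor and as the
identity on the others.

\begin{lemma}\label{lem:product}
If $h_1,\dots,h_n\in H$ are unit vectors, then
$\|h_1\odot\dots\odot h_n\|\ge n^{-n}$.
\end{lemma}

\begin{proof}
Choose signs $\e_j=\pm1$ for which $u=\sum_j\e_jh_j$ has maximal norm. Expanding
$\|u-2\e_jh_j\|^2\le\|u\|^2$ gives $|[h_j,u]|\ge1$ for each $j$. Since
$u^{\otimes n}$ is symmetric and $\|u\|\le n$,
\[
1\le\prod_{j=1}^n|[h_j,u]|=|[h_1\odot\dots\odot h_n,u^{\otimes n}]|
\le n^n\|h_1\odot\dots\odot h_n\|.\qedhere
\]
\end{proof}

The best constant is $1/\sqrt{n!}$, by Marcus's inequality for permanents
\cite{Ma}, but any positive constant will do here.

Let $A$ generate a strongly continuous semigroup $S$ on $H$, and let $A_n$ be
the generator of the strongly continuous semigroup $S(t)^{\odot n}$. For
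$h_1,\dots,h_n\in D(A)$ the product rule gives
\begin{equation}\label{eq:leibniz}
A_n(h_1\odot\dots\odot h_n)=\sum_{j=1}^n h_1\odot\dots\odot Ah_j\odot\dots\odot h_n.
\end{equation}

\begin{theorem}\label{thm:chaos}
If $S$ is eventually norm continuous, then $\sigma(A_n)=\Sigma_n(A)$.
\end{theorem}

\begin{proof}
Replacing $S$ by $S^*$ preserves the hypothesis and replaces $A$ and $A_n$ by
their adjoints, so it conjugates both sides of the identity. In proving either
inclusion at a given point we may therefore pass to adjoints.

\smallskip
$\bullet$ \ $\Sigma_n(A)\subseteq\sigma(A_n)$:
\smallskip

Given $\lambda\in\Sigma_n(A)$, write $\lambda=z_1+\dots+z_n$ with
$z_j\in\sigma(A)$ and with as few terms as possible in the interior of
$\sigma(A)$. Suppose that two terms, say $z_1$ and $z_2$, are interior. Since
$\sigma(A)$ lies in a left half-plane, there is a first $s>0$ for which one of
$z_1+s$ and $z_2-s$ is not interior. Both points belong to the closed set
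$\sigma(A)$ and their sum is $z_1+z_2$, which contradicts minimality. So we may
assume that $z_2,\dots,z_n\in\partial\sigma(A)$.

By \eqref{eq:dual}, after passing to adjoints if necessary we have
$z_1\in\spa(A)$. The other terms are still boundary points, so all $z_j$ belong
to $\spa(A)$. Given $\e>0$, choose unit vectors $h_j\in D(A)$ with
$\|(z_j-A)h_j\|\le\e$ and put $f=h_1\odot\dots\odot h_n$. Then
$\|(\lambda-A_n)f\|\le n\e$ by \eqref{eq:leibniz}, while $\|f\|\ge n^{-n}$ by
Lemma \ref{lem:product}. Hence $\lambda\in\sigma(A_n)$.

\smallskip
$\bullet$ \ $\sigma(A_n)\subseteq\Sigma_n(A)$:
\smallskip

Let $\lambda\in\sigma(A_n)$. By \eqref{eq:dual} we may assume that
$(\lambda-A_n)f_k\to0$ for some unit vectors $f_k$. Then \eqref{eq:basic} gives
\begin{equation}\label{eq:approx}
\bigl(S(t)_{(1)}\cdots S(t)_{(n)}-e^{\lambda t}\bigr)f_k\to0\qquad(t\ge0).
\end{equation}
The operators $S(t)_{(j)}$ and $R(z,A)_{(j)}$, with $t\ge0$, $z\in\varrho(A)$
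and $1\le j\le n$, generate a commutative unital Banach algebra
$\calA\subseteq\calL(H^{\otimes n})$. The set $\{C\in\calA:\ Cf_k\to0\}$ is an
ideal not containing $I$, so it is annihilated by a character $\chi$. By the
semigroup law and \eqref{eq:approx}, the functions $m_j(t)=\chi(S(t)_{(j)})$
satisfy
\[
m_j(s+t)=m_j(s)m_j(t),\qquad m_1(t)\cdots m_n(t)=e^{\lambda t}.
\]
In particular they have no zeros. Let $S$ be norm continuous on $[a,\infty)$.
Then $m_j(t)=m_j(t+a)/m_j(a)$ is continuous on $[0,\infty)$. It follows that
$m_j(t)=e^{z_jt}$ for some $z_j\in\C$, and that $z_1+\dots+z_n=\lambda$.

If $z=z_j$ were in $\varrho(A)$, then by \eqref{eq:basic} we would have
\[
\int_a^{a+1}e^{-zt}S(t)\,dt=R(z,A)\bigl(e^{-za}S(a)-e^{-z(a+1)}S(a+1)\bigr).
\]
The integral converges in the operator norm, so we may apply
$B\mapsto\chi(B_{(j)})$ to both sides. This gives $1=0$. Hence every $z_j$
belongs to $\sigma(A)$.
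\end{proof}

The first half of the proof also yields the results on bounded operators in
\cite[Theorems 3.3 and 3.4]{Ne2}. We include them, although they are not used
later.

\begin{theorem}\label{thm:bounded}
Let $H\ne\{0\}$, $T\in\calL(H)$ and $K_n=\{z_1\cdots z_n:\ z_j\in\sigma(T)\}$.
Then $\sigma(T^{\odot n})=\sigma(T^{\otimes n})=K_n$. If $\|T\|<1$, then both
$\G(T)$ and $\bigoplus_{n\ge0}T^{\otimes n}$ have spectrum
$\{0,1\}\cup\bigcup_{n\ge1}K_n$.
\end{theorem}

\begin{proof}
We have $\sigma(T^{\odot n})\subseteq\sigma(T^{\otimes n})\subseteq K_n$, because
$T^{\otimes n}=T_{(1)}\cdots T_{(n)}$ commutes with $\Pi$ and
$\sigma(BC)\subseteq\sigma(B)\sigma(C)$ for commuting bounded operators
\cite[Theorem 11.23]{Ru}. Conversely, each $\lambda\in K_n$ can be written as
$z_1\cdots z_n$ with $z_1\in\sigma(T)$ and $z_2,\dots,z_n\in\partial\sigma(T)$.
For $\lambda=0$ take $z_1=0$, and for $\lambda\ne0$ argue as above with the
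pairs $(e^sz_1,e^{-s}z_2)$. Passing to adjoints if necessary, we find for each
$\e>0$ unit vectors $h_j$ with $\|(z_j-T)h_j\|\le\e$. By telescoping,
\[
\|(\lambda-T^{\odot n})(h_1\odot\dots\odot h_n)\|\le n\|T\|^{n-1}\e,
\]
and Lemma \ref{lem:product} shows that $\lambda\in\sigma(T^{\odot n})$.

Now let $\|T\|<1$ and $\lambda\ne0$. In either direct sum, the part with
$n\ge N$ has norm less than $|\lambda|$ for large $N$. So $\lambda$ is in the
spectrum of the sum if and only if it is in the spectrum of a summand. The
point $0$ is in the spectrum because $z^n\to0$ for $z\in\sigma(T)$.
\end{proof}

\section{The $L^p$-spectrum of second quantized generators}\label{sec:Lp}

Let $\g$, $H_\g$ and $H$ be as in Section \ref{sec:prelim}, and let $A$ generate
a strongly continuous contraction semigroup $S$ on $H_\g$. For $1<p<\infty$ the
operators $\G(S(t))$ form a strongly continuous contraction semigroup $P_p$ on
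$L^p(E,\g)$, whose generator we denote by $L_p$. The part of $L_2$ in
$H^{\odot n}$ is $A_n$, with $A_0=0$.

\begin{theorem}\label{thm:Lp}
If $S$ is eventually norm continuous and $\|S(t_0)\|<1$ for some $t_0>0$, then
$\sigma(L_p)=\Sigma(A)$ for all $1<p<\infty$.
\end{theorem}

\begin{proof}
We begin with $p=2$. Fix $\lambda\in\C$, and let $N$ be any positive integer
with $\|S(t_0)\|^N<e^{t_0\Re\lambda}$. The space $L^2(E,\g)$ is the orthogonal
sum of the invariant subspaces $H^{\odot0},\dots,H^{\odot(N-1)}$ and
$X_N=\bigoplus_{n\ge N}H^{\odot n}$. On $X_N$ the norm of $P_2(t_0)$ is at most
$\|S(t_0)\|^N$, so by \eqref{eq:neumann} the part of $\lambda-L_2$ in $X_N$ is
invertible. Thus $\lambda\in\sigma(L_2)$ if and only if $\lambda\in\sigma(A_n)$
for some $n<N$. As $N$ can be taken arbitrarily large, Theorem \ref{thm:chaos}
gives
\[
\sigma(L_2)=\bigcup_{n\ge0}\sigma(A_n)=\Sigma(A).
\]

It remains to show that $\varrho(L_q)\subseteq\varrho(L_p)$ for all
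$p,q\in(1,\infty)$. Since $\|S(t)\|\to0$ as $t\to\infty$, by \eqref{eq:nelson}
there is a $\tau>0$ such that $\G(S(\tau))$ defines bounded operators
$J:L^p(E,\g)\to L^q(E,\g)$ and $K:L^q(E,\g)\to L^p(E,\g)$. They intertwine the
semigroups $P_p$ and $P_q$, hence also their generators, and $KJ=P_p(2\tau)$.
For $\lambda\in\varrho(L_q)$ put
\[
R=\int_0^{2\tau}e^{-\lambda t}P_p(t)\,dt+e^{-2\lambda\tau}K\,R(\lambda,L_q)\,J.
\]
This operator is bounded on $L^p(E,\g)$ and maps into $D(L_p)$. By
\eqref{eq:basic},
\[
(\lambda-L_p)R=I-e^{-2\lambda\tau}P_p(2\tau)+e^{-2\lambda\tau}KJ=I,
\]
and the same computation gives $R(\lambda-L_p)=I$ on $D(L_p)$. Hence
$\lambda\in\varrho(L_p)$.
\end{proof}

In particular the set $\Sigma(A)$ is closed. Moreover, the $L^p$-norm and the
$L^2$-norm are equivalent on each chaos $H^{\odot n}$ \cite[Chapter 5]{Ja}, so
the part of $L_p$ in $H^{\odot n}$ is $A_n$ and has spectrum $\Sigma_n(A)$. We
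have thus recovered all assertions of \cite[Theorem 4.3]{Ne2}.

\section{The $L^p$-spectrum of Ornstein-Uhlenbeck operators}\label{sec:OU}

Now let $A$ generate a strongly continuous semigroup $S$ on a real Banach space
$E$, let $Q\in\calL(E^*,E)$ be positive and symmetric, and put
\[
Q_tx^*=\int_0^tS(s)QS^*(s)x^*\,ds\qquad(x^*\in E^*).
\]
We work under the standing hypotheses of \cite{Ne2}:
\begin{quote}
The weak operator limit $Q_\infty=\lim_{t\to\infty}Q_t$ exists in
$\calL(E^*,E)$ and is the covariance of a centered Gaussian Radon measure $\mu$.
\end{quote}
Each $Q_t$ is then the covariance of a centered Gaussian Radon measure $\mu_t$.
The Ornstein-Uhlenbeck semigroup
\[
P(t)f(x)=\int_Ef(S(t)x+y)\,d\mu_t(y)
\]
leaves $\mu$ invariant and extends to a strongly continuous contraction
semigroup on $L^p(E,\mu)$, with generator $L_p$; see \cite{GN}. Let
$\iota:H_\mu\to E$ be the embedding of the reproducing kernel Hilbert space of
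$\mu$.

The link with Section \ref{sec:Lp} is the following known representation
(\cite{CG}, \cite[Theorems 6.2 and 6.12]{Ne1}). We recall its proof.

\begin{lemma}\label{lem:CG}
The semigroup $S$ restricts to a strongly continuous contraction semigroup
$S_\mu$ on $H_\mu$, and $P(t)=\G(S_\mu^*(t))$ on $L^2(E,\mu)$.
\end{lemma}

\begin{proof}
Since $\iota\iota^*=Q_\infty=Q_t+S(t)Q_\infty S^*(t)$, we have
\begin{equation}\label{eq:energy}
\|\iota^*S^*(t)x^*\|^2=\|\iota^*x^*\|^2-\lb Q_tx^*,x^*\rb.
\end{equation}
Hence $T(t)\iota^*x^*=\iota^*S^*(t)x^*$ defines a contraction semigroup $T$ on
$H_\mu$. The identity $[h,T(t)\iota^*x^*]=\lb S(t)\iota h,x^*\rb$ shows that $T$
is weakly, hence strongly, continuous and that $\iota T^*(t)=S(t)\iota$. Thus
$S_\mu=T^*$. For the functions \eqref{eq:exp}, the formula for the Fourier
transform of $\mu_t$ and \eqref{eq:energy} give
$P(t)e_{x^*}=e_{S^*(t)x^*}=\G(T(t))e_{x^*}$, and these functions span a dense
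subspace.
\end{proof}

Let $A_\mu$ be the generator of $S_\mu$.

\begin{theorem}\label{thm:OU}
If $S_\mu$ is eventually norm continuous and $\|S_\mu(t_0)\|<1$ for some
$t_0>0$, then for all $1<p<\infty$,
\begin{equation}\label{eq:main}
\sigma(L_p)=\{0\}\cup\{z_1+\dots+z_n:\ z_j\in\sigma(A_\mu),\ n\ge1\}.
\end{equation}
\end{theorem}

\begin{proof}
The semigroup $S_\mu^*$ satisfies the hypotheses of Theorem \ref{thm:Lp}, so by
Lemma \ref{lem:CG} we have $\sigma(L_p)=\Sigma(A_\mu^*)$. Since $A_\mu$ acts in a
real Hilbert space, its spectrum is symmetric about the real axis, and therefore
$\sigma(A_\mu^*)=\sigma(A_\mu)$.
\end{proof}

The set in \eqref{eq:main} is closed because it is a spectrum. Hence
\eqref{eq:vN} holds, both with and without the closure. (If
$\sigma(A_\mu)=\emptyset$, the right-hand side of \eqref{eq:vN} is to be read as
$\{0\}$.) In the compact case the hypotheses are automatic:

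\begin{corollary}\label{cor:compact}
If $S_\mu(t_1)$ is compact for some $t_1>0$, then \eqref{eq:main} holds.
\end{corollary}

\begin{proof}
The semigroup $S_\mu$ is norm continuous on $[t_1,\infty)$
\cite[Lemma II.4.22]{EN}. The right-hand side of \eqref{eq:energy} tends to $0$
as $t\to\infty$, so $S_\mu^*(t)\to0$ strongly. By compactness,
$\|S_\mu^*(t)S_\mu^*(t_1)\|\to0$, and Theorem \ref{thm:OU} applies.
\end{proof}

\subsection{The strong Feller case}
Suppose that $P(t)$ maps bounded Borel functions to continuous functions for all
$t>0$. By \cite[Corollary 2.3]{Ne1} this means that $S(t)E$ is contained in the
reproducing kernel Hilbert space of $\mu_t$ for all $t>0$. That space lies in
$H_\mu$ because $Q_t\le Q_\infty$. By the closed graph theorem $S(t)$ is bounded
from $E$ to $H_\mu$, so $S_\mu(t)$ factors through the compact embedding
$\iota$. Corollary \ref{cor:compact} therefore gives \eqref{eq:main}.

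\subsection{The finite-dimensional case}
If $\dim E<\infty$, then Corollary \ref{cor:compact} always applies. If in
addition $\mu$ is nondegenerate, then $H_\mu=E$ and $A_\mu=A$, and
\eqref{eq:main} is the formula of Metafune, Pallara and Priola.

\end{document}
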